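# Vanishing cycles, the KdV hierarchy, and what super topological recursion counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an even-dimensional smooth projective variety that can acquire a node. We prove that its all-genus Gromov–Witten potential satisfies the Hirota equations of KdV, read as linear equations in the descendants of the vanishing cycle. No semisimplicity is assumed. When the monodromy is infinite, we deduce a closed Wick formula for all descendants of vanishing cohomology. The new equations are the linear fermionic loop equations of $\mathcal N=1$ super topological recursion. In the semisimple case all the super loop equations hold, which gives that recursion an enumerative meaning.

## 1. Introduction

### 1.1 Previous results

Bouchard and Osuga [BO] introduced $\mathcal N=1$ super topological recursion and asked whether its fermionic correlators count anything; see also [BCHORS]. An enumerative interpretation and a link with integrable hierarchies are still listed as open directions in [AKOO]. For trivial polarization, the terms of order $0$ and $2$ in the Grassmann variables are known in terms of the bosonic free energy ([BB], [BO, Prop. 5.1]). In the regular case there are no higher terms [McA, BO].

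We show that the Grassmann variables are the fermionized descendants of a vanishing cycle. One of the super loop equations then turns out to hold far beyond the semisimple theories that topological recursion describes.

Semisimple Gromov–Witten theories are determined by the Witten–Kontsevich theorem [Wi, Ko] and the Givental–Teleman formula [Gi, Te]. Outside this class, insertions of vanishing cohomology are a basic difficulty.

- They are understood for target curves [OP2], and were studied in genus $0$ for Fano complete intersections in [Hu].
- For complete intersections in projective space, [ABPZ] gives an algorithm in all genera.
- The Virasoro conjecture is proved for Fano complete intersections in genus one with ambient insertions [GZZ]. A proof for projective complete intersections has been announced [OAI]. I have not seen that preprint and do not use it, so I cannot exclude overlap with Theorem B for those targets.

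To my knowledge, Theorems A, B and C below are new.

### 1.2 Notation

Let $X$ be smooth and projective of dimension $2m\ge2$, and let $H=H^*(X,\mathbb C)$ with its Poincaré pairing. For $\mathbf t=\sum_a\mathbf t_a\psi^a$ with $\mathbf t_a\in H$, put
$$Z^X(\mathbf t)=\exp\sum_{g,n,\beta}\frac{\hbar^{g-1}q^\beta}{n!}\langle\mathbf t,\dots,\mathbf t\rangle_{g,n,\beta}.$$

Suppose $X$ is a fibre of a projective family over a smooth curve, with smooth total space. Suppose another fibre $X_0$ has one ordinary double point and no other singularity. The class $\delta\in H^{2m}(X)$ of the vanishing sphere is called a *vanishing class*. It satisfies $(\delta,\delta)=2(-1)^m$. Set
$$e=\delta/\sqrt{(\delta,\delta)}.$$

We record curve classes in $H_2(X_0)$. For $m\geq2$ this loses nothing. For $m=1$ it sums over the finitely many effective classes that agree modulo $\delta$. In Theorem B we likewise work modulo $V$.

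Write $\mathbf t=t+\sum_a s_a\psi^a e$ with $t_a\in e^\perp$, and put
$$y_{2a+1}=\frac{s_a}{\sqrt{2\hbar}\,(2a+1)!!}.\tag{1}$$
Define the vertex operator
$$\Phi(z)=\sum_{k\in\mathbb Z}\Phi_kz^{-k}=\exp\Big(2\sum_{k>0\text{ odd}}y_kz^k\Big)\exp\Big(-\sum_{k>0\text{ odd}}\frac{z^{-k}}k\frac{\partial}{\partial y_k}\Big).$$

**Definition.** A series $Z$ in $y$ (equivalently, in $s$) is *of KdV type* if $\Phi_kZ=0$ for all odd $k>0$.

Hirota's bilinear identity says that $\mathcal T(T_1,T_3,\dots)$ is a KdV tau function exactly when $\mathcal T(T+y)\mathcal T(T-y)$ is of KdV type.

### 1.3 Results

**Theorem A.** *For every $X$ and every vanishing class $\delta$, the potential $Z^X$ is of KdV type in the descendants of $e$.*

The zero-dimensional analogue, in which two points collide, is the Witten–Kontsevich theorem. That theorem is an input to our proof.

Write $\langle\!\langle\cdots\rangle\!\rangle_g$ for derivatives of the genus $g$ potential at $s=0$, with $t$ arbitrary. The coefficient of $y_1$ in $\Phi_3Z^X=0$ gives
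$$\langle\!\langle\tau_1(e)\,e\rangle\!\rangle_g=\frac12\sum_{g_1+g_2=g}\langle\!\langle e\,e\rangle\!\rangle_{g_1}\langle\!\langle e\,e\rangle\!\rangle_{g_2}+\frac16\langle\!\langle e\,e\,e\,e\rangle\!\rangle_{g-1}.\tag{2}$$

As a check, take $\mathbb P^1\times\mathbb P^1$ with $\delta=H_1-H_2$, in total degree one. Then (2) reads $-\frac12\langle\tau_1(\delta)\,\delta\,\mathrm{pt}\rangle_1=\frac1{24}\langle\delta\,\delta\,\delta\,\delta\,\mathrm{pt}\rangle_0$. The genus one topological recursion relation gives $-1/6$ for the first invariant, and the divisor equation gives $2$ for the second.

Now let $V\subset H^{2m}(X)$ satisfy the following condition.

> (★) $V$ is nondegenerate of dimension $r\ge2$ and contains a vanishing class, and $Z^X$ is $O(V)$-invariant.

This holds when $X$ is a hyperplane section of **any** smooth projective variety, $V$ is its vanishing cohomology, and the monodromy of a Lefschetz pencil is infinite. Indeed, the monodromy preserves Gromov–Witten invariants and is then Zariski dense in $O(V)$ [De, §4.4]. Condition (★) holds for the primitive cohomology of all even-dimensional complete intersections except linear spaces, quadrics, intersections of two quadrics and cubic surfaces; see [ABPZ, §0.3].

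Write $\mathbf t=t+\sum_a\mathbf s_a\psi^a$ with $t_a\in V^\perp$ and $\mathbf s_a\in V$. Put
$$G_u(\mathbf s)=\exp\Big(\frac1{2\hbar}\sum_{a,b\ge0}\frac{(\mathbf s_a,\mathbf s_b)\,u^{a+b+1}}{a!\,b!\,(a+b+1)}\Big),\qquad M_k(t)=\frac{\hbar^k}{(2k-1)!!}\,\partial_{s_0}^{2k}Z^X(t+s_0e)\Big|_{s_0=0}.$$

**Theorem B.** *Under* (★),
$$Z^X=\sum_{k\ge0}M_k(t)\,[u^k]\,G_u(\mathbf s).$$
*Thus, for $\gamma_i\in V$, the derivative of $Z^X$ along $\tau_{a_1}(\gamma_1),\dots,\tau_{a_{2n}}(\gamma_{2n})$ at $\mathbf s=0$ is*
$$\hbar^{-n}M_{n+\sum a_i}\sum_{\text{pairings}}\ \prod_{\{i,j\}}\frac{(\gamma_i,\gamma_j)}{a_i!\,a_j!\,(a_i+a_j+1)}.$$

For example, in every genus and degree, and with any further descendants from $V^\perp$,
$$\langle\!\langle\tau_a(\gamma)\tau_b(\gamma')\rangle\!\rangle_g=\binom{a+b}{a}\langle\!\langle\tau_{a+b}(\gamma)\tau_0(\gamma')\rangle\!\rangle_g.$$
Corollary 6 expresses the $M_k$, and hence all of $Z^X$, through Hodge integrals with no insertion from $V$.

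We return to super topological recursion. Consider a local curve with one component, trivial polarization and $\omega_{0,1}=\sum c_kz^{k-1}dz$, where $(c_1,c_3)\ne(0,0)$. Let $\mathcal T_c(x)$ and $Z_c^{\rm sTR}(x,\theta)$ be its ordinary and super partition functions, both with constant term $1$. The bosonization map $\mathfrak b$, defined in §6, sends Grassmann monomials to multiples of Schur $Q$-functions of $y$.

**Theorem C.**

1. *We have*
$$\mathfrak b\big(Z^{\rm sTR}_c\big)=\mathcal T_{c/\sqrt2}\Big(\frac{x}{\sqrt2}+\sqrt\hbar\,y\Big)\,\mathcal T_{c/\sqrt2}\Big(\frac{x}{\sqrt2}-\sqrt\hbar\,y\Big).$$
2. *This is a BKP tau function in the times $2y$. Hence $\log Z_c^{\rm sTR}$ is at most quadratic in $\theta$, also in the irregular case $c_1\neq0$.*
3. *Let $\Omega$ be a semisimple homogeneous cohomological field theory (CohFT) of rank $N$ with a reflection symmetry. Up to a linear change of variables and a constant factor, its ancestor potential is the bosonized partition function of a local curve with one $\mathcal N=1$ component and $N-2$ ordinary components.*

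Part 2 answers the truncation question of [BO, §5.1]. Part 3 applies, for instance, to the Gromov–Witten theory of every even-dimensional quadric. We make no claim about odd-dimensional targets or about Berezin integrals over supermoduli space.

## 2. Series of KdV type

We use the following standard facts [DJKM, Yo]. Give $y_k$ weight $k$. Then $\Phi_k$ lowers weight by $k$, and
$$\{\Phi_k,\Phi_l\}=2(-1)^k\delta_{k+l,0},\qquad\Phi_0\cdot1=1,\qquad\Phi_k\cdot1=0\quad(k>0).\tag{3}$$
The Schur $Q$-functions $Q_\alpha=\Phi_{-\alpha_1}\cdots\Phi_{-\alpha_n}\cdot1$, for $\alpha_1>\dots>\alpha_n>0$, form a basis of $\mathbb C[y_1,y_3,\dots]$.

By (3), the polynomials of KdV type form the subspace
$$\mathcal B=\operatorname{span}\{Q_\alpha:\text{all parts of }\alpha\text{ are even}\}\cong\Lambda[\vartheta_2,\vartheta_4,\dots].\tag{4}$$
On $\mathcal B$ we have $\Phi_{-l}=\vartheta_l$ and $\Phi_l=2\partial/\partial\vartheta_l$ for even $l>0$, and $\Phi_0$ is the parity operator. In particular, a series of KdV type is even in $y$. The link between $Q$-functions and the Hirota equations of KdV goes back, I believe, to M. Sato.

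A *Hirota functional* is the coefficient of a monomial in $\Phi_kZ$, for some odd $k>0$. It is a finite linear combination of Taylor coefficients of $Z$. This gives a principle that we use repeatedly.

> (L) Any linear operation on the coefficients that does not involve $y$ preserves KdV type.

Our coefficients are series in the remaining variables over $\mathbb K=\mathbb C((\hbar^{1/2}))$. Every sum to which we apply (L) is finite for each monomial and each power of $\hbar$ and $q$.

## 3. Semisimple theories and quadrics

Let $\Omega$ be a homogeneous CohFT with unit, with grading operator $\mu$. Let $\xi$ be multiplication by the Euler vector. A *reflection symmetry* is a map $\sigma(v)=v-2(v,e)e$, with $(e,e)=1$, that preserves $\Omega$, $\mu$ and the Euler vector. Since $\mu$ is skew and commutes with $\sigma$, we have $\mu e=0$.

**Proposition 1.** *If $\Omega$ is semisimple, its ancestor potential $\mathcal A$ is of KdV type in the direction $e$.*

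*Proof.* We use Teleman's theorem [Te], in the form recalled in [PPZ]. There is a unique symplectic series $R(z)=1+R_1z+\cdots$ that produces $\Omega$ from its topological part. Homogeneity gives
$$[R_{k+1},\xi]=(k+\mu)R_k.\tag{5}$$
The eigenvalues of $\xi$ need not be distinct [Te, §8]. Let $\varepsilon_1,\dots,\varepsilon_N$ be normalized idempotents, with $\varepsilon_i\circ\varepsilon_i=\kappa_i\varepsilon_i$. Then, up to a constant factor,
$$\mathcal A(\mathbf t)=\Big[\exp\Big(\frac\hbar2\sum B^{ij}_{ab}\,\partial_{v^i_a}\partial_{v^j_b}\Big)\prod_{i=1}^N\mathcal T_i(v^i)\Big]_{v=R^{-1}\mathbf t},\tag{6}$$
where
$$\sum_{a,b} B_{ab}z^aw^b=\frac1{z+w}\sum_i\big(\varepsilon_i\otimes\varepsilon_i-R^{-1}(z)\varepsilon_i\otimes R^{-1}(w)\varepsilon_i\big).$$
Here $\mathcal T_i$ is the Witten–Kontsevich function with genus parameter $\kappa_i^2\hbar$, evaluated at $\kappa_i(v^i+p^i)$, and $p(z)=z(1-R^{-1}(z))\mathbf 1$. So $\mathcal T_i$ is a KdV tau function in the times $v^i_a/(\sqrt\hbar\,(2a+1)!!)$.

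The algebra automorphism $\sigma$ permutes the idempotents. Being a reflection, it is a transposition. We may therefore assume $\sigma\varepsilon_1=\varepsilon_2$ and $e=(\varepsilon_1-\varepsilon_2)/\sqrt2$.

By uniqueness, $R$ commutes with $\sigma$. So it preserves $e^\perp$, and $R_ke=r_ke$ for some scalars $r_k$. Since $e$ is also an eigenvector of $\xi$, applying (5) to $e$ gives $kr_k=0$. Hence $R(z)e=e$.

It follows that $B_{ab}\in e^\perp\otimes e^\perp$ and $p(z)\in e^\perp[[z]]$, so $\mathcal T_1=\mathcal T_2$. Moreover the $e$-component of $v$ is $s$. Thus $s$ enters (6) only through the factor
$$\mathcal T_1\Big(\frac{v^++s}{\sqrt2}\Big)\,\mathcal T_1\Big(\frac{v^+-s}{\sqrt2}\Big),\tag{7}$$
where $v^+$ is the coordinate along $(\varepsilon_1+\varepsilon_2)/\sqrt2$. By (1) and Hirota's identity, (7) is of KdV type. Now apply (L). ∎

Let $Q\subset\mathbb P^{2m+1}$ be a smooth quadric with hyperplane class $h$. Let $e_Q$ be a unit vector spanning its primitive cohomology, and let $q$ record the degree.

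**Proposition 2.** *$Z^Q$ is of KdV type in the direction $e_Q$.*

*Proof.* The involution of the double cover $Q\to\mathbb P^{2m}$ acts as the reflection $\sigma$ in $e_Q$. For $q\ne0$ the small quantum cohomology of $Q$ is semisimple [CMP]. So Proposition 1 applies to the ancestor potential $\mathcal A$ at the origin, for every $q\neq0$. The coefficients of $\mathcal A$ are polynomial in $q$, so the conclusion also holds for formal $q$.

The Kontsevich–Manin formula [Gi, §5] reads
$$Z^Q(\mathbf t)=\text{const}\cdot\exp\big(U(\mathbf t)/\hbar\big)\,\mathcal A([S\mathbf t]_+).$$
Here $U$ is the part of the genus zero potential with at most two insertions. The series $S=1+O(q)$ satisfies
$$zq\partial_qS=(h\circ)S-S(h\cup),$$
and
$$(S(z)\gamma,S(w)\gamma')-(\gamma,\gamma')=(z+w)\sum_{a,b}\langle\tau_a(\gamma)\tau_b(\gamma')\rangle_0\,z^{-a-1}w^{-b-1}.\tag{8}$$

The class $h\circ e_Q$ is $\sigma$-anti-invariant, so it is a combination of the classes $q^de_Q$. Its complex degree is $m+1$, while $q$ has degree $2m$. Hence $h\circ e_Q=0$, and also $h\cup e_Q=0$.

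Since $S$ commutes with $\sigma$, the vector $Se_Q$ is a multiple of $e_Q$. The differential equation then gives $Se_Q=e_Q$. By (8) and $\sigma$-invariance, $U$ does not depend on $s$. So $Z^Q$ is obtained from $\mathcal A$ by operations covered by (L). ∎

## 4. Proof of Theorem A

We use the degeneration formula [Li, AF] in its disconnected form. Suppose a smooth variety degenerates, with smooth total space, to a transverse union $Y_1\cup_DY_2$. For insertions that extend over the family,
$$Z=\sum_\nu\mathfrak z(\nu)\,\hbar^{\ell(\nu)}\,Z^{Y_1,D}_{\nu^\vee}\,Z^{Y_2,D}_{\nu}.\tag{9}$$
The sum is over multisets $\nu=\{(d_1,\rho_1),\dots,(d_\ell,\rho_\ell)\}$ of contact orders, weighted by elements of a homogeneous basis of $H^*(D)$. The multiset $\nu^\vee$ carries the dual weights, and $\mathfrak z(\nu)$ is a positive rational number. Each $Z^{Y_i,D}_\nu$ is the generating series of possibly disconnected relative invariants, with the insertions restricted to $Y_i$.

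From now on $\iota:D\hookrightarrow Q$ is a smooth hyperplane section. It has only even cohomology, and we choose a basis containing the point class.

The plan is to move Proposition 2 first to the pair $(Q,D)$ and then to $X$. The first step uses the triangularity idea of Maulik and Pandharipande [MP]. We prove the version that we need.

### 4.1 Fibre classes

Let $P=\mathbb P(N_{D/Q}\oplus\mathcal O)$, with its disjoint sections $D_0$ and $D_\infty$. Consider invariants of $(P,D_\infty)$ in multiples of the fibre class. Insert $\sum x_{a,\gamma}\tau_a([D_0]\gamma)$, where $\gamma$ runs over the basis of $H^*(D)$. Call the resulting disconnected series $F_\nu(x)$.

**Lemma 3.** *The series $F_\nu(x)$ are linearly independent over $\mathbb K$.*

*Proof.* Let $C_\nu$ be the connected series. With the relative markings labelled,
$$F_\nu=F_\emptyset\sum_{\pi}\prod_{I\in\pi}C_{\nu_I},$$
where $\pi$ runs over the set partitions of $\{1,\dots,\ell\}$. Divide by the unit $F_\emptyset$, replace $x$ by $\hbar^{1/2}x$, and multiply by $\hbar^{\ell/2}$. This does not affect linear independence. A connected term of genus $g$, with $n$ interior and $l\geq1$ relative markings, now carries $\hbar^{(2g-2+n+l)/2}$. The exponent is positive unless $g=0$ and $(n,l)$ is $(0,1)$, $(0,2)$ or $(1,1)$.

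In genus zero the moduli space is a bundle over $D$. Its fibre is the space of degree $d$ relative maps to $(\mathbb P^1,\infty)$, of virtual dimension $d+n+l-2$. A nonzero product of classes from $D$ has degree at most $\dim D$. So a nonzero invariant requires
$$\sum_j(a_j+1)\ge d+n+l-2.$$
This settles the three cases.

- The case $(0,2)$ does not contribute.
- The case $(0,1)$ contributes only the constant $\hbar^{-1/2}$, for the part $(1,\mathrm{pt})$.
- The case $(1,1)$ contributes a linear form
$$f_{d,\rho}=\frac1{d!}\sum_\gamma x_{d-1,\gamma}\int_D\gamma\rho+(\text{terms in }x_{a,\gamma}\text{ with }a\ge d).$$
Here we used $\langle\tau_{d-1}(\mathrm{pt})\mid(d)\rangle_0^{\mathbb P^1}=1/d!$ from [OP1].

The forms $f_{d,\rho}$ are linearly independent, by triangularity and Poincaré duality. Hence so are the monomials in them.

Let $F'_\nu$ be the normalized series with the constant $\hbar^{-1/2}$ deleted from $C_{(1,\mathrm{pt})}$. Then $F'_\nu=\prod_if_{d_i,\rho_i}+O(\hbar^{1/2})$, so the $F'_\nu$ are independent over $\mathbb K$. The normalized $F_\nu$ equals $F'_\nu$ plus a combination of series $F'_{\nu'}$ with fewer parts. The lemma follows. ∎

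### 4.2 The relative quadric

Let $Z^{Q,D}_\nu(t^0,s)$ be the relative series with descendants of $1$ (variables $t^0_a$) and of $e_Q$ (variables $s_a$). The curves that it counts have degree $|\nu|=\sum d_i$.

**Proposition 4.** *Every $Z^{Q,D}_{\nu}(t^0,s)$ is of KdV type.*

*Proof.* Degenerate $Q$ to the normal cone of $D$. The special fibre is $Q\cup P$, glued along $D=D_\infty$.

Extend $1$ and $e_Q$ by pullback from $Q$. Since $e_Q|_D=0$, the extension of $e_Q$ vanishes on $P$. Extend $\iota_*\gamma\in e_Q^\perp$ by pushing forward from the proper transform of $D\times\mathbb A^1$. This extension vanishes on the component $Q$ and restricts to $[D_0]\gamma$ on $P$. So (9) becomes
$$Z^Q(t^0,x,s)=\sum_\nu\mathfrak z(\nu)\hbar^{\ell(\nu)}q^{|\nu|}\,Z^{Q,D}_{\nu^\vee}(t^0,s)\,Z^{P,D_\infty}_\nu(t^0,x,q).$$
In the last factor $q$ records the degree of the projection to $D$. This factor does not involve $s$, and it equals $F_\nu(x)$ at $t^0=0$, $q=0$.

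Apply a Hirota functional. By Proposition 2,
$$0=\sum_\nu q^{|\nu|}\,b_\nu(t^0)\,Z_\nu^{P,D_\infty}(t^0,x,q),$$
where $b_\nu\in\mathbb K[[t^0]]$ is a nonzero multiple of the value of the functional on $Z^{Q,D}_{\nu^\vee}$.

Suppose some $b_\nu$ is nonzero, and let $d$ be the least $|\nu|$ for which this happens. Among the monomials in $t^0$ that occur in some $b_\nu$ with $|\nu|=d$, choose one of least degree. The coefficient of $q^d$ times that monomial is a nontrivial $\mathbb K$-linear relation among the $F_\nu$. This contradicts Lemma 3. ∎

### 4.3 The nodal degeneration

Near the node, the family containing $X$ is given by the function $\sum_{i=0}^{2m}x_i^2$. Make a base change of order two, so that the total space is locally $\sum x_i^2=w^2$, and blow up its singular point. The new total space is smooth. Its special fibre is $Y\cup_DQ$, where $Y$ is the blow-up of $X_0$ at the node.

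We extend all classes of $X$ over a small disc $\Delta$ around $w=0$.

*Classes in $e^\perp$.* Topologically, $X_0$ is $X$ with the vanishing sphere collapsed. So the image of $H^*(X_0)\to H^*(X)$ is $e^\perp$, and we extend these classes by pullback from $X_0$. Since $Q$ maps to a point of $X_0$, they restrict to multiples of $1$ on $Q$.

*The class $e$.* In the chart $x_i=w\zeta_i$ the total space has equation $\sum\zeta_i^2=1$. The points with real $\zeta$ form a closed submanifold $S^{2m}\times\Delta$, disjoint from $Y$. Its Poincaré dual restricts to $\pm\delta$ on $X$ and to $0$ on $Y$. On $Q$ it restricts to the class of a sphere in $Q\setminus D$. That class is primitive and has the same self-intersection as $\delta$. So $e$ extends to the class $(0,e_Q)$, for a suitable sign of $e_Q$.

Formula (9) now reads
$$Z^X(t,s)=\sum_\nu\mathfrak z(\nu)\hbar^{\ell(\nu)}\,Z^{Y,D}_{\nu^\vee}(t)\,Z^{Q,D}_\nu(t^0,s).$$
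For a fixed class in $H_2(X_0)$ only finitely many $\nu$ occur. The first factor does not involve $s$, and the second is of KdV type by Proposition 4. By (L), so is $Z^X$. ∎

## 5. Proof of Theorem B

The commutator of an infinitesimal rotation with the constraint $\Phi_j$ is an odd operator that exchanges bosons and fermions. These operators leave at most one solution in each weight.

**Lemma 5.** *Let $r\ge2$, and let $Z$ be an $O(r)$-invariant series in $r$ sets of variables $y^1,\dots,y^r$. Suppose $Z$ is of KdV type in one set, hence in each. If $Z$ vanishes on the $y^r_1$-axis, then $Z=0$.*

*Proof.* All the conditions are linear and homogeneous in weight. So we may assume that $Z$ is a polynomial with complex coefficients.

First let $r=2$, and write $y=y^1$ and $y'=y^2$. The operator $E=\sum_k(y'_k\partial_{y_k}-y_k\partial_{y'_k})$ kills $Z$, and
$$[E,\Phi(z)]=\sum_{k>0\text{ odd}}\Big(2y'_kz^k-\frac{z^{-k}}k\partial_{y'_k}\Big)\Phi(z).$$
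So for odd $j>0$, the polynomial $Z$ is killed by
$$[E,\Phi_j]=\sum_{k>0\text{ odd}}\Big(2y'_k\Phi_{j+k}-\frac1k\partial_{y'_k}\Phi_{j-k}\Big).\tag{10}$$
Only even modes of $\Phi$ occur here. By (4), we may regard $Z$ as an element of $\mathbb C[y'_1,y'_3,\dots]\otimes\Lambda[\vartheta_2,\vartheta_4,\dots]$.

Suppose $Z\neq0$. Give each generator degree one, and let $Z^{\rm top}$ be the part of $Z$ of highest degree. The terms of (10) containing $\partial_{y'_k}$ with $k\le j$ lower the degree. The others preserve it, and form the odd derivation $\mathsf d_j$ given by
$$\mathsf d_j\vartheta_l=4y'_{l-j}\quad(l>j),\qquad\mathsf d_jy'_k=-\tfrac1k\,\vartheta_{k-j}\quad(k>j).$$
This derivation kills the generators of index at most $j$. We conclude that $\mathsf d_jZ^{\rm top}=0$ for all odd $j>0$.

Let $K$ be the largest index of a generator occurring in $Z^{\rm top}$.

- If $K$ is even, then $0=\mathsf d_{K-1}Z^{\rm top}=4y'_1\,\partial Z^{\rm top}/\partial\vartheta_K$. This is a contradiction.
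- If $K\ge3$ is odd, the derivation $\{\mathsf d_1,\mathsf d_{K-2}\}$ kills all generators of index less than $K$ and sends $y'_K$ to $-8y'_1/K$. So $\partial Z^{\rm top}/\partial y'_K=0$, again a contradiction.

Thus $Z^{\rm top}$ is a nonzero multiple of a power of $y'_1$. So $Z$ does not vanish on the $y'_1$-axis. This proves the case $r=2$.

Now let $r>2$. By induction, $Z|_{y^1=0}=0$. Expand $Z$ in monomials in $y^3,\dots,y^r$. Each coefficient is $O(2)$-invariant, is of KdV type in $y^1$, and vanishes at $y^1=0$. By the case $r=2$, it is zero. ∎

*Proof of Theorem B.* We first check that $G_u$ is of KdV type. It is a product over an orthonormal basis of $V$, so it suffices to treat one direction. For the Witten–Kontsevich function $Z^{\rm pt}$, the series
$$Z^{\rm pt}(t+s/\sqrt2)\,Z^{\rm pt}(t-s/\sqrt2)\big/Z^{\rm pt}(t)^2$$
is of KdV type. Put $t=(u,0,0,\dots)$ and let $\hbar\to0$ with $y$ fixed. Only the genus zero two-point term survives in the exponent. It is given by
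$$\langle\!\langle\tau_a\tau_b\rangle\!\rangle_0=\frac{u^{a+b+1}}{(a+b+1)!}\binom{a+b}a,$$
so the limit is $G_u$.

The coefficient $[u^k]G_u$ is homogeneous of weight $2k$, and restricts to $s_0^{2k}/((2\hbar)^kk!)$ on the axis $\mathbf s=s_0e$. Hence $Z^X-\sum_kM_k[u^k]G_u$ is well defined and vanishes on that axis. It is $O(V)$-invariant by (★), and of KdV type by Theorem A. By Lemma 5 it is zero. ∎

### Removing the vanishing cohomology altogether

Let $Z^\perp(t;w)$ be the potential with insertions from $V^\perp$ only, and with the factor $\exp(w\lambda_1)$ in every integral. Here $\lambda_1$ is the first Chern class of the Hodge bundle. Choose a basis of $V^\perp$ containing the unit $\mathbf 1$, with inverse pairing $\eta^{ij}$, and put
$$\mathcal D^\perp=\frac{\partial}{\partial t^{\mathbf 1}_2}-\sum_{a,i}t^i_a\frac\partial{\partial t^i_{a+1}}+\frac\hbar2\sum_{i,j}\eta^{ij}\frac{\partial^2}{\partial t^i_0\partial t^j_0}.$$

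**Corollary 6.** *Under* (★),
$$M_k=(2/r)^k\,(12\,\partial_w-\mathcal D^\perp)^kZ^\perp\big|_{w=0}.$$

*Proof.* By [FP, Prop. 2], the full potential with $\exp(w\lambda_1)$ inserted is killed by $12\,\partial_w-\mathcal D^\perp-\mathcal D^V$. In an orthonormal basis of $V$,
$$\mathcal D^V=-\sum_{a,i}s^i_a\partial_{s^i_{a+1}}+\frac\hbar2\sum_i\partial^2_{s^i_0}.$$
Put $\mathbf s(x)=\sum\mathbf s_ax^a/a!$ and $I=\int_0^u\mathbf s(x)\,dx$. Then $\log G_u=\frac1{2\hbar}\int_0^u(\mathbf s(x),\mathbf s(x))\,dx$.

The first term of $\mathcal D^V$ multiplies $G_u$ by $-(I,I)/2\hbar$. The second multiplies it by $(I,I)/2\hbar+ru/2$. So $\mathcal D^VG_u=\frac{ru}2G_u$, and Theorem B gives $(\mathcal D^V)^kZ^X|_{\mathbf s=0}=(r/2)^kM_k$. The three operators $\partial_w$, $\mathcal D^\perp$ and $\mathcal D^V$ commute, which proves the claim. ∎

Now let $V$ be the vanishing cohomology of a Lefschetz pencil with infinite monodromy. It is a sub-Hodge structure killed by $c_1(X)$. So the Virasoro operators of $X$ (see [Ge]) split as $\mathcal L_n=\mathcal L^\perp_n+\mathcal L^V_n$. The constant term of $\mathcal L_0^V$ is
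$$\Delta_V=\frac r{16}-\frac14\sum_p(p-m)^2\dim V^{p,2m-p}.$$

**Corollary 7.** *The Virasoro conjecture for $X$ is equivalent to*
$$\mathcal L^\perp_nM_k=-\big(k+(n+1)\Delta_V\big)M_{k+n}\qquad(n\ge-1,\ k\ge0),$$
*where $M_{-1}=0$. If it holds and $\Delta_V\ne0$, then*
$$M_k=-\frac{\mathcal L^\perp_kM_0}{(k+1)\Delta_V}.$$

*Proof.* We have $G_u=\exp(u\mathcal L^V_{-1})\cdot1$, and $\mathcal L^V_n\cdot1=\Delta_V\delta_{n,0}$ for $n\ge0$. The relation $[\mathcal L^V_n,\mathcal L^V_{-1}]=(n+1)\mathcal L^V_{n-1}$ then gives
$$\mathcal L^V_nG_u=\big(u^{n+1}\partial_u+(n+1)\Delta_Vu^n\big)G_u.$$
Insert this in Theorem B and compare the coefficients of the independent polynomials $[u^k]G_u$. ∎

For a cubic fourfold, $\Delta_V=7/8$. Granting the Virasoro constraints, its full potential is therefore an explicit linear transform of its ambient potential $M_0$.

## 6. Proof of Theorem C

### 6.1 The super Airy structure

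We recall [BO, §4]. The linear loop equations say that $J_{2i}$ and $\Gamma_{2i-1}$ kill $Z^{\rm sTR}_c$ for $i>0$. So $Z^{\rm sTR}_c$ is a Grassmann-even function of $x^1,x^3,\dots$ and $\theta^0,\theta^2,\dots$. For odd $k>0$ and even $l>0$, put
$$J_k=\hbar\partial_{x^k},\quad J_{-k}=kx^k+c_k,\quad\Gamma_l=\hbar\partial_{\theta^l},\quad\Gamma_{-l}=\theta^l,\quad\Gamma_0=\tfrac12\theta^0+\hbar\partial_{\theta^0}.$$
The quadratic loop equations say that $Z^{\rm sTR}_c$ is killed by
$$\mathsf G_{2n+1}=\sum_{j\text{ odd}}J_{-j}\Gamma_{j+2n+1},$$
$$\mathsf L_{2n}=\frac12\sum_{j\text{ odd}}{:}J_{-j}J_{j+2n}{:}+\frac12\sum_{j\text{ even}}(j+n)\,{:}\Gamma_{-j}\Gamma_{j+2n}{:}+\frac\hbar4\delta_{n,0}$$
for $n\ge n_0$. Here $n_0=-1$ if $c_1=0$, and $n_0=0$ otherwise. We have $\{\mathsf G_a,\mathsf G_b\}=2\hbar\,\mathsf L_{a+b}$ for $a+b\ne0$.

The ordinary partition function $\mathcal T_c$ is killed, for $n\ge n_0$, by
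$$\check{\mathsf L}_{2n}=\frac12\sum_{j\text{ odd}}{:}J_{-j}J_{j+2n}{:}+\frac\hbar8\delta_{n,0}.$$
It is the Witten–Kontsevich or the Brézin–Gross–Witten function, with rescaled and shifted times. Hence it is a KdV tau function in the times $x/\sqrt\hbar$ [Ko, DN].

By (3), the operators $\sqrt{\hbar/2}\,\Phi_l$ with $l$ even satisfy the same relations as the $\Gamma_l$. So there is a unique linear map $\mathfrak b:\Lambda[\theta^0,\theta^2,\dots]\to\mathcal B$ with
$$\mathfrak b(1)=1,\qquad\mathfrak b\,\Gamma_l=\sqrt{\hbar/2}\,\Phi_l\,\mathfrak b.$$
It sends $\theta^{\alpha_1}\cdots\theta^{\alpha_n}$ and $\theta^{\alpha_1}\cdots\theta^{\alpha_n}\theta^0$ to nonzero multiples of $Q_\alpha$. Hence it is bijective on the even part, and also on the odd part. We transport $\mathsf G$ and $\mathsf L$ along $\mathfrak b$. The linear fermionic loop equation $\Gamma_{2i-1}Z=0$ corresponds to the KdV condition $\Phi_{2i-1}Z=0$.

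### 6.2 Part 1

The argument is a form of the known embedding of two Virasoro algebras into the Neveu–Schwarz algebra extended by a free fermion; see [BS].

Let $W$ be the right side of part 1. It is of KdV type, so it takes values in $\mathcal B$. Let $J^{(1)}$ and $J^{(2)}$ be the currents of its two factors. Then $(J^{(1)}+J^{(2)})/\sqrt2=J$. The difference $K=(J^{(1)}-J^{(2)})/\sqrt2$ is given by
$$K_k=\sqrt{\hbar/2}\,\partial_{y_k},\qquad K_{-k}=\sqrt{2\hbar}\,k\,y_k\qquad(k>0).$$

For every odd $j$,
$$K_j=\sqrt{\hbar/2}\sum_{a\text{ odd}}\Phi_a\Phi_{j-a}.$$
Indeed, both sides have commutator $\sqrt{2\hbar}\,\Phi_{l+j}$ with $\Phi_l$. Their difference commutes with all $\Phi_l$, so it is a scalar. It changes the weight, so it is zero.

Consequently
$$\check{\mathsf L}^{(1)}_{2n}-\check{\mathsf L}^{(2)}_{2n}=\sum_{j\text{ odd}}J_{-j}K_{j+2n}=\sum_{a\text{ odd}}\Phi_a\,\mathsf G_{2n-a}.$$
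For $n\geq n_0$ this operator kills $W$. Each $\mathsf G_{2n-a}W$ takes values in $\mathcal B$, so the terms with $a>0$ vanish. Applying $\Phi_1$ to the remaining sum gives $\mathsf G_{2n+1}W=0$.

Anticommutators now give $\mathsf L_{2n}W=0$ for all nonzero $n\ge n_0$. The fermionic part of $\mathsf L_0$ is $\hbar$ times the weight operator, and so is $\frac12\sum_j{:}K_{-j}K_j{:}$. Hence $\mathsf L_0=\check{\mathsf L}^{(1)}_0+\check{\mathsf L}^{(2)}_0$ on $\mathcal B$, and it too kills $W$.

So the even preimage $\mathfrak b^{-1}W$ satisfies all the super loop equations. It remains to see that it equals $Z_c^{\rm sTR}$. Put $x=\sqrt\hbar\,x'$ and $\theta=\sqrt\hbar\,\theta'$. Both functions then lie in $\mathbb C[x',\theta'][[\sqrt\hbar]]$. The lowest term of their difference is an even polynomial killed by
$$\sum_{j\text{ odd}}c_j\,\partial_{x'^{\,j+2n}}\quad\text{and}\quad\sum_{j\text{ odd}}c_j\,\partial_{\theta'^{\,j+2n+1}}\qquad(n\ge n_0).$$
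These operators are triangular, so the polynomial is constant. Both functions have constant term $1$, so they are equal. ∎

### 6.3 Part 2

Let $\mathcal T$ be a KdV tau function, and put $W(y)=\mathcal T(T+y)\mathcal T(T-y)$. With $[z^{-1}]_k=z^{-k}/k$, define
$$A(z;T,T')=\exp\Big(\sum_k(T_k-T'_k)z^k\Big)\,\mathcal T(T-[z^{-1}])\,\mathcal T(T'+[z^{-1}]).$$
Hirota's identity says that the part of $A$ that is odd in $z$ is $O(z)$.

Let $A_\pm(z)=A(z;T\pm y,T\pm y')$. The even part of $A_+(z)\big(A_-(z)-A_-(-z)\big)$ is twice the product of two odd parts, so it is $O(z^2)$. Therefore
$$[z^0]\,A_+(z)A_-(-z)=[z^0]\,A_+(z)A_-(z).$$
The left side is $[z^0]\,(\Phi(z)W)(y)\,(\Phi(-z)W)(y')$. On the right the exponentials cancel, which leaves $W(y)W(y')$. This is the BKP bilinear identity.

For a BKP tau function with $W(0)$ invertible, the coefficient of $Q_\alpha$ in $W/W(0)$ is the Pfaffian of the coefficients of the $Q_{(\alpha_i,\alpha_j)}$. Here $\alpha$ is padded by a zero to even length ([DJKM]; see [Sh]). This says exactly that $\mathfrak b^{-1}W/W(0)$ is the exponential of a quadratic form in $\theta$. ∎

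### 6.4 Part 3

Return to (6), and use the variables $x^{i,2a+1}=v^i_a/(2a+1)!!$. As in [DOSS], each $\mathcal T_i$ is a constant multiple of $\mathcal T_{c^i}$ for a regular dilaton shift $c^i$. By part 1, the factor (7) is a constant multiple of $\mathfrak b\big(Z^{\rm sTR}_{\sqrt2c^1}(x^+,\theta)\big)$.

Since $B_{ab}\in e^\perp\otimes e^\perp$, the differential operator in (6) involves only $x^+$ and the $x^i$ with $i\ge3$. So it commutes with $\mathfrak b$. For suitable symmetric constants $\phi^{ij}_{kl}$, and after the linear substitution $v=R^{-1}\mathbf t$, we obtain
$$\mathcal A=\text{const}\cdot\mathfrak b\Big[\exp\Big(\frac1\hbar\sum\frac{\phi^{ij}_{kl}}{2kl}J^i_kJ^j_l\Big)\,Z^{\rm sTR}_{\sqrt2c^1}(x^+,\theta)\prod_{i\ge3}\mathcal T_{c^i}(x^i)\Big].$$

In [BO, §4.2], the loop equations for bosonic polarization $\phi$ are obtained by conjugating with this exponential. So the bracket is the partition function of the local curve with bosonic polarization $\phi$ and zero fermionic polarization. Its component $+$ carries the $\mathcal N=1$ loop equations, and the other $N-2$ components carry the ordinary ones. ∎

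**Remark (Ramond punctures).** For $c_k=-\delta_{k,3}$, consider the logarithm of the series in part 1. Its genus $g$ correlator with $n$ insertions of $t_a=(2a+1)!!\,x^{2a+1}$ and $k$ insertions of $s$ is $2^g\int_{\overline{\mathcal M}_{g,n+k}}\prod\psi_i^{a_i}$ for even $k$, and zero for odd $k$. The moduli stack of spin curves with $n$ Neveu–Schwarz and $k$ Ramond points has degree $2^{2g-1}$ over $\overline{\mathcal M}_{g,n+k}$ for even $k$, and is empty for odd $k$. So the series is the $\psi$-class potential of spin curves, with genus parameter $\hbar/2$. The Grassmann variables are its fermionized Ramond insertions, in line with the suggestion in [BO, §6].

## References

- [ABPZ] H. Argüz, P. Bousseau, R. Pandharipande, D. Zvonkine, *Gromov–Witten theory of complete intersections via nodal invariants*, J. Topol. 16 (2023), arXiv:2109.13323.
- [AF] D. Abramovich, B. Fantechi, *Orbifold techniques in degeneration formulas*, Ann. Sc. Norm. Super. Pisa 16 (2016).
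- [AKOO] N. Aghaei, R. Kramer, N. Orantin, K. Osuga, *Superconformal topological recursion*, arXiv:2511.17320.
- [BB] K. Becker, M. Becker, *Nonperturbative solution of the super-Virasoro constraints*, arXiv:hep-th/9301017.
- [BCHORS] V. Bouchard, P. Ciosmak, L. Hadasz, K. Osuga, B. Ruba, P. Sułkowski, *Super quantum Airy structures*, arXiv:1907.08913.
- [BO] V. Bouchard, K. Osuga, *$\mathcal N=1$ super topological recursion*, arXiv:2007.13186.
- [BS] M. Bershtein, A. Shchechkin, *Bilinear equations on Painlevé τ functions from CFT*, Comm. Math. Phys. 339 (2015).
- [CMP] P.-E. Chaput, L. Manivel, N. Perrin, *Quantum cohomology of minuscule homogeneous spaces III*, Canad. J. Math. 62 (2010).
- [De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
- [DJKM] E. Date, M. Jimbo, M. Kashiwara, T. Miwa, *Transformation groups for soliton equations IV*, Physica D 4 (1982).
- [DN] N. Do, P. Norbury, *Topological recursion on the Bessel curve*, arXiv:1608.02781.
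- [DOSS] P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, *Identification of the Givental formula with the spectral curve topological recursion procedure*, arXiv:1211.4021.
- [FP] C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000).
- [Ge] E. Getzler, *The Virasoro conjecture for Gromov–Witten invariants*, Contemp. Math. 241 (1999).
- [Gi] A. Givental, *Gromov–Witten invariants and quantization of quadratic Hamiltonians*, arXiv:math/0108100.
- [GZZ] S. Guo, Q. Zhang, Y. Zhou, *Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections*, arXiv:2608.29870.
- [Hu] X. Hu, *Big quantum cohomology of Fano complete intersections*, arXiv:1501.03683.
- [Ko] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992).
- [Li] J. Li, *A degeneration formula of GW-invariants*, J. Differential Geom. 60 (2002).
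- [McA] I. N. McArthur, *The partition function for the supersymmetric eigenvalue model*, Mod. Phys. Lett. A 8 (1993).
- [MP] D. Maulik, R. Pandharipande, *A topological view of Gromov–Witten theory*, Topology 45 (2006).
- [OAI] OpenAI, *Virasoro constraints for projective complete intersections*, preprint (2026), as cited in arXiv:2611.30566.
- [OP1] A. Okounkov, R. Pandharipande, *Gromov–Witten theory, Hurwitz theory, and completed cycles*, Ann. of Math. 163 (2006).
- [OP2] A. Okounkov, R. Pandharipande, *Virasoro constraints for target curves*, Invent. Math. 163 (2006).
- [PPZ] R. Pandharipande, A. Pixton, D. Zvonkine, *Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures*, J. Amer. Math. Soc. 28 (2015).
- [Sh] Y. Shigyo, *On the expansion coefficients of tau-function of the BKP hierarchy*, arXiv:1601.02083.
- [Te] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).
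- [Wi] E. Witten, *Two-dimensional gravity and intersection theory on moduli space*, Surveys Diff. Geom. 1 (1991).
- [Yo] Y. You, *Polynomial solutions of the BKP hierarchy and projective representations of symmetric groups*, Adv. Ser. Math. Phys. 7 (1989).
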